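\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{$\hfill\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathrm{P}}
\def\OK{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{On the mixing time of the multiplicative\\ Chung--Diaconis--Graham process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Let $f(x)=x/(\alpha x+\beta)$ and let $\gamma$ be a primitive root modulo $p$, or any residue of order at least $\log p$. We prove that the lazy chain $X_{n+1}=f(X_n)\gamma^{\pm1}$ on $\F_p^*$ has mixing time $\log p+(\log p/\ord\beta)^2$, up to a power of $\log\log p$. The previous upper bound was $p^{o(1)}$. For $f(x)=x/(x-1)$ the mixing time has exact order $(\log p/\log\log p)^2$ for almost all $\gamma$, and a uniform bound $O(\log^2p)$ is equivalent to Lehmer's conjecture. We also show that the chain $X_{n+1}=aX_n+\eps_{n+1}$ mixes in $(\log p)^{1+o(1)}$ steps for every $a$ of order at least $\log p$. This improves the bound $(\log p)^{2+o(1)}$ coming from the work of Konyagin.
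}

\section{Introduction}

Chung, Diaconis and Graham \cite{CDG} considered the chain
\begin{equation}\label{f:CDG}
X_{j+1}=aX_j+\eps_{j+1}
\end{equation}
on $\F_p$, with a fixed $a\in\F_p^*$ and independent, identically distributed $\eps_j$. For a chain on a finite set $V$ which preserves the uniform measure, put
\[
\dd(n)=\max_{x\in V}\,\max_{A\subseteq V}\left|\Prob(X_n\in A\mid X_0=x)-\frac{|A|}{|V|}\right|,
\qquad t_{mix}=\min\{n:\dd(n)\le1/4\}\,.
\]
The function $\dd$ is non--increasing and $\dd(jt_{mix})\le2^{-j}$, see \cite{LP}. If $a=2$ and $\eps_j$ is uniform on $\{-1,0,1\}$, then $t_{mix}=O(\log p\log\log p)$ by \cite{CDG}, whereas for $a=1$ about $p^2$ steps are needed. Sharper results on \eqref{f:CDG} are in \cite{BV}, \cite{EV}, and non--linear versions are treated in \cite{CD}, \cite{He}, \cite{HPX}.

Shkredov \cite{Sh} introduced the following multiplicative version. Given $\alpha,\beta,\gamma\in\F_p^*$, define a bijection of $\F_p^*$ by
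\[
f(x)=\frac{x}{\alpha x+\beta}\quad(x\ne-\beta/\alpha)\,,\qquad f(-\beta/\alpha)=1/\alpha\,.
\]
His basic example is $f(x)=x/(x-1)$. There are two chains on $\F_p^*$, namely
\begin{equation}\label{f:lazy}
X_{j+1}=\begin{cases}f(X_j)\,\eps_{j+1}&\text{with probability }1/2\,,\\ X_j&\text{with probability }1/2\,,\end{cases}
\qquad\eps_j\text{ uniform on }\{\gamma,\gamma^{-1}\}\,,
\end{equation}
and
\begin{equation}\label{f:three}
X_{j+1}=f(X_j)\,\eps_{j+1}\,,\qquad\eps_j\text{ uniform on }\{1,\gamma,\gamma^{-1}\}\,.
\end{equation}
The main theorem of \cite{Sh} says that both have $t_{mix}\le\exp(O(\log p/\log\log p))$ if the order of $\gamma$ is at least $\exp(\Omega(\log p/\log\log p))$. In the journal version the bound has an additional factor $\log\log\log p$ in the exponent. We know of no later improvement.

Our main result gives the mixing time of the whole family up to powers of $\log\log p$. Throughout the paper $p$ is a sufficiently large prime and implied constants are absolute.

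\begin{theorem}\label{t:main}
Let $\alpha,\beta,\gamma\in\F_p^*$, $\gamma\ne\pm1$, and suppose that $\beta$ and $\gamma$ generate a subgroup of $\F_p^*$ with at least $\log p$ elements. Put
\[
T=\log p+\left(\frac{\log p}{\ord\beta}\right)^2.
\]
Then for each of the chains \eqref{f:lazy}, \eqref{f:three} one has
\[
T(\log\log p)^{-2}\ll t_{mix}\le T(\log\log p)^{O(1)}\,.
\]
\end{theorem}

Thus for a primitive root $\gamma$ the mixing time is $(\log p)^{2+o(1)}$ when $f(x)=x/(x-1)$, and it is $(\log p)^{1+o(1)}$ when $\ord\beta\ge\sqrt{\log p}$. The hypothesis on the subgroup is necessary up to a factor $\log\log p$, see Remark \ref{r:small}.

For the basic example we can be more precise. Let $M(Q)$ be the Mahler measure of a polynomial $Q$. For $\rho>0$ let $\mm_\rho(\gamma)$ be the least of the number $\log\log p$ and the numbers $\log M(Q)$, where
\[
0\ne Q\in\Z[x]\,,\qquad\deg Q\le\frac{\rho\log p}{\log\log p}\,,\qquad Q(\gamma)\equiv0\pmod p\,.
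\]

\begin{theorem}\label{t:sharp}
Let $\beta=\pm1$ and $\ord\gamma\ge\log p$. Then for each of the chains \eqref{f:lazy}, \eqref{f:three} one has
\[
\left(\frac{\log p}{\mm_{1/50}(\gamma)}\right)^2\ll t_{mix}\ll\left(\frac{\log p}{\mm_8(\gamma)}\right)^2.
\]
\end{theorem}

Lehmer's conjecture asserts that the Mahler measures of integer polynomials do not accumulate at $1$.

\begin{corollary}\label{c:sharp}
Let $f(x)=x/(x-1)$ and consider either of the chains \eqref{f:lazy}, \eqref{f:three}.\\
$1)$ For every $\gamma$ of order at least $\log p$,
\[
\left(\frac{\log p}{\log\log p}\right)^2\ll t_{mix}\ll\log^2p\left(\frac{\log\log p}{\log\log\log p}\right)^6.
\]
$2)$ For all but $O(\sqrt p)$ residues $\gamma$, and so for almost all primitive roots, one has $t_{mix}\asymp(\log p/\log\log p)^2$.\\
$3)$ For $\gamma=2$ one has $t_{mix}\asymp\log^2p$.\\
$4)$ The bound $t_{mix}\ll\log^2p$ holds uniformly for all $\gamma$ of order at least $\log p$ if and only if Lehmer's conjecture is true. The same is the case with $p^{1/3}$ in place of $\log p$.
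\end{corollary}

So the last factor in $1)$ cannot be removed without solving Lehmer's problem. We do not know whether $4)$ remains true when only primitive roots are allowed. The closest earlier result to $3)$ is due to Hildebrand \cite{Hi}, who obtained the order $\log^2p$ for the chain $X_{j+1}=2^{\pm1}X_j\pm1$.

The proof of Theorem \ref{t:main} requires a new estimate for the original process \eqref{f:CDG}. As far as we know, the best bound valid for every $a$ of order at least $C\log p\log\log\log p$ is
\begin{equation}\label{f:Konyagin}
t_{mix}\ll\kappa^{-1}\log^2p\,(\log\log p)^5\,,\qquad\kappa:=\Prob(\eps_1\ne\eps_2)\,.
\end{equation}
It rests on a lemma of Konyagin \cite{Ko}. See \cite[Theorem 5]{BV}, where the deduction is credited to Bukh, Harper, Helfgott and Lindenstrauss. Breuillard and Varj\'u \cite{BV} proved almost linear bounds for most $a$, and remarked that even Lehmer's conjecture does not seem to remove the square from \eqref{f:Konyagin}. Konyagin's method is developed further in \cite{BV_irr}, \cite{BBK}. We remove the square for every $a$. Below $\varphi$ is Euler's function.

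\begin{theorem}\label{t:axb}
Let $a\in\F_p^*$, and let $\eps_j$ have any distribution on $\F_p$ with $\kappa>0$. Then chain \eqref{f:CDG} satisfies
\[
t_{mix}\ll\kappa^{-1}p^{2/\varphi(\ord a)}\log p\,(\log\log p)^5\,.
\]
\end{theorem}

The factor $p^{2/\varphi(\ord a)}$ is bounded in the range of \eqref{f:Konyagin}, and it is $(\log\log p)^{O(1)}$ if $\ord a\ge\log p$. For $\eps_j$ with support of bounded size, $\gg\log p$ steps are always needed.

Let us describe the method. The substitution $x\mapsto1/x$ makes $f$ affine, a fact which also underlies the incidence estimates of \cite{Sh}. We use it to replace \eqref{f:lazy}, \eqref{f:three} by an affine walk. Konyagin's idea is that one large Fourier coefficient of such a walk produces a polynomial of small Mahler measure, and this contradicts Dobrowolski's theorem. We treat all Fourier coefficients at once. The sum of their squares is bounded by the Gaussian mass of a lattice. If the mass is large, then the reverse Minkowski theorem of Regev and Stephens--Davidowitz \cite{RS} gives a dense sublattice. The densest sublattice is respected by shifts of the coordinates, and the polynomial is obtained from this action. The second ingredient is an entropy inequality which compares the random sequence of multipliers with a deterministic one, at the cost of a logarithm. The link between Lehmer's problem and the growth of walks modulo $p$ was found by Breuillard and Varj\'u \cite{BV_Lehmer}, and our lower bounds follow their line.

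\section{Definitions and preliminaries}

Logarithms are natural and $N:=\log p$. The letters $c,C$ denote positive absolute constants which may change from line to line. We write $\|x\|$ for the distance from $x$ to $\Z$ and identify residues with integer representatives. From $\varphi(m)\gg m/\log\log3m$ we get
\begin{equation}\label{f:phi}
\varphi(m)\gg\frac N{\log\log N}\,,\qquad p^{1/\varphi(m)}\le(\log N)^{O(1)}\qquad\text{for }m\ge N/2\,.
\end{equation}

For a probability measure $\nu$ on $\F_p$ let $H(\nu)$ be its entropy, let $\mathrm{TV}(\nu)$ be its total variation distance from the uniform measure, and put $\Sigma(\nu)=\sum_{\xi\ne0}|\widehat\nu(\xi)|^2$. The inequalities of Pinsker and Jensen give
\begin{equation}\label{f:Pinsker}
2\,\mathrm{TV}(\nu)^2\le N-H(\nu)\le\log(1+\Sigma(\nu))\le\Sigma(\nu)\,.
\end{equation}
The letter $\omega$ with indices denotes independent variables uniform on $\{0,1\}$. If $\nu$ is the law of $\sum_i\omega_ix_i$, then
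\begin{equation}\label{f:cos}
|\widehat\nu(\xi)|^2=\prod_i\cos^2(\pi\xi x_i/p)\le\exp\Big(-\sum_i\|\xi x_i/p\|^2\Big)\,.
\end{equation}

The Mahler measure of $Q=c\prod_i(x-\theta_i)$ is $M(Q)=|c|\prod_i\max(1,|\theta_i|)$. For non--zero $Q\in\Z[x]$ one has $\log M(Q)\ge\sum_ih(\theta_i)$, where $h$ is the absolute logarithmic Weil height. The two parts of the next theorem are due to Dobrowolski \cite{Do} and to Amoroso and Zannier \cite{AZ}.

\begin{theorem}\label{t:heights}
Let $\theta$ be a non--zero algebraic number which is not a root of unity.\\
$1)$ If $\theta$ is a root of a non--zero $Q\in\Z[x]$ of degree at most $D$, where $D\ge16$, then $\log M(Q)\gg(\log\log D/\log D)^3$.\\
$2)$ If $K$ is an abelian extension of $\Q$ and $D=[K(\theta):K]$, then $Dh(\theta)\gg(\log2D)^{-13}$.
\end{theorem}

\begin{lemma}\label{l:cyclotomic}
Let $a\in\F_p^*$ and $0\ne F\in\Z[x]$. If $F(a)\equiv0\pmod p$, $M(F)<p$ and $\deg F<\varphi(\ord a)$, then $F$ has a non--zero root which is not a root of unity.
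\end{lemma}
\begin{proof}
Otherwise $F$ is a product of an integer not divisible by $p$, a power of $x$ and cyclotomic polynomials. One of the latter, say $\Phi_m$, vanishes at $a$ modulo $p$. Then $\ord a$ divides $m$, and $\varphi(\ord a)\le\varphi(m)\le\deg F$.
\end{proof}

A {\it lattice} is a discrete subgroup of a Euclidean space, of any rank. Its determinant is the covolume in its linear span, and $\det\{0\}=1$. A sublattice $\Gamma\subseteq\Lambda$ is {\it primitive} if $\Lambda/\Gamma$ has no torsion. In this case $\Lambda/\Gamma$ is a lattice in the quotient norm, with determinant $\det\Lambda/\det\Gamma$. A {\it contraction} is a homomorphism of lattices whose linear extension has norm at most one. A bijective contraction does not increase the determinant. We need the reverse Minkowski theorem \cite[Theorem 1.2]{RS}.

\begin{theorem}\label{t:RM}
Let $\Lambda$ be a lattice of rank $n$ such that $\det\Gamma\ge1$ for all sublattices $\Gamma\subseteq\Lambda$, and let $t=10(\log n+2)$. Then
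\[
\sum_{0\ne u\in\Lambda}e^{-\pi t^2|u|^2}\le1/2\,.
\]
\end{theorem}

Fix $s>1$ and put
\[
w(\Gamma)=\log\det\Gamma+\rk\Gamma\cdot\log s\,.
\]
A lattice $\Lambda$ has finitely many sublattices of bounded determinant, so $w$ attains its minimum on the sublattices of $\Lambda$. Every minimizer is primitive. Let $W(\Lambda)$ be a minimizer of the largest rank. It is a term of the canonical filtration of Stuhler \cite{St} and Grayson \cite{Gr}. The following property is standard in that theory, and we include the proof.

\begin{lemma}\label{l:HN}
If $\psi:\Lambda\to\Lambda'$ is a contraction, then $\psi W(\Lambda)\subseteq W(\Lambda')$. In particular, $W(\Lambda)$ is unique.
\end{lemma}
\begin{proof}
Write $W=W(\Lambda)$, $W'=W(\Lambda')$ and $W_0=W\cap\psi^{-1}W'$. Then $W_0$ is primitive in $W$, and $\psi$ induces a bijective contraction $W/W_0\to(\psi W+W')/W'$. Hence
\[
w(\psi W+W')-w(W')\le w(W)-w(W_0)\le0\,.
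\]
So $\psi W+W'$ is a minimizer. It has the same rank as the primitive sublattice $W'$, and therefore equals $W'$.
\end{proof}

\begin{lemma}\label{l:pencil}
Let $\Gamma',\Gamma$ be lattices of the same rank, and let $A,B:\Gamma'\to\Gamma$ be contractions. Put $F(y)=\det(yA-B)\in\Z[y]$, the matrices being taken in bases of the lattices. If $F\ne0$, then $M(F)\le\det\Gamma'/\det\Gamma$.
\end{lemma}
\begin{proof}
Let $A_0,B_0$ be the matrices of $A,B$ in orthonormal bases. Then
\[
F(y)=\pm\frac{\det\Gamma'}{\det\Gamma}\det(yA_0-B_0)\,.
\]
By the generalized Schur decomposition \cite[Section 7.7]{GvL} there are unitary $U,V$ such that both $UA_0V$ and $UB_0V$ are upper triangular. Their diagonal entries $a_i,b_i$ have modulus at most one. Thus the Mahler measure of $\det(yA_0-B_0)$ equals $\prod_i\max(|a_i|,|b_i|)\le1$.
\end{proof}

\section{The proof of the main result}

We begin with an estimate for a theta--type sum. For $a,b\in\F_p^*$, $q=\ord b$ and a positive integer $L$ put
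\[
\Theta(\lambda)=\Theta_{a,b,L}(\lambda)=\sum_{\xi\in\F_p^*}\exp\Big(-\lambda\sum_{0\le i<q}\,\sum_{0\le j<L}\|\xi b^ia^j/p\|^2\Big)\,.
\]
Theorems \ref{t:sharp} and \ref{t:axb} use only the case $b=1$, in which the field $K$ below is $\Q$.

\begin{proposition}\label{p:dichotomy}
Let $K=\Q(\zeta)$, where $\zeta$ is a primitive $q$th root of unity. Let $s\ge2$, $k=N/\log s$ and $L\ge\max\{3,4k/\varphi(q)\}$. Put $\lambda_0=C_0s^2\log(2q)\log^2(qL)$, where $C_0$ is a large absolute constant. Then at least one of the following holds.\\
$(i)$ $\Theta(\lambda)\le2^{-\lfloor\lambda/\lambda_0\rfloor}$ for all $\lambda\ge\lambda_0$.\\
$(ii)$ There is a non--zero $F\in\Z[y]$, which is a rational multiple of the norm of a polynomial from $K[y]$, such that
\[
\deg F\le k\,,\qquad F(a)\equiv0\pmod p\,,\qquad\log M(F)\le2N/L\,.
\]
\end{proposition}
\begin{proof}
Let $\OK=\Z[\zeta]$ and let $\Delta$ be the discriminant of $K$. Give $K\otimes\R$ the Euclidean norm
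\[
|x|^2=|\Delta|^{-1/\varphi(q)}\sum_\iota|\iota x|^2\,,
\]
where $\iota$ runs over the complex embeddings of $K$. Give $K^\ell$ the norm of the orthogonal sum. Then $\det\OK=1$ and multiplication by $\zeta$ is an isometry. We note that
\begin{equation}\label{f:det1}
\det\Gamma\ge1\qquad\text{for every $\OK$--submodule }\Gamma\subseteq\OK^\ell\,.
\end{equation}
Indeed, if $\dim_KK\Gamma=e$, then the projection to some $e$ coordinates maps $\Gamma$ bijectively onto a subgroup of finite index in $\OK^e$. Next, for rational $v_i$ Parseval's identity on $\Z/q\Z$ gives
\begin{equation}\label{f:Parseval}
\Big|\sum_{0\le i<q}v_i\zeta^{-i}\Big|^2\le q|\Delta|^{-1/\varphi(q)}\sum_iv_i^2\ll\log(2q)\sum_iv_i^2\,.
\end{equation}
Here we used that $q|\Delta|^{-1/\varphi(q)}$ is the product of $l^{1/(l-1)}$ over the primes $l\mid q$.

Put $z=p^{-1}\sum_{0\le i<q}b^i\zeta^{-i}$. The ring homomorphism $\OK\to\F_p$, $\zeta\mapsto b$, sends $pz$ to $q\ne0$. Hence $z$ has order $p$ in $K/\OK$. Also $\zeta z\equiv bz\pmod\OK$, because $b^q\equiv1\pmod p$. For $\ell\ge1$ define
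\[
\Lambda_\ell=\{u\in K^\ell:\ \text{for some $\xi\in\F_p$ one has }u_j\equiv\xi a^jz\ (\mathrm{mod}\ \OK),\ 0\le j<\ell\}\,.
\]
This is a lattice and an $\OK$--module. The residue $\xi=\xi(u)$ is unique, and $u\mapsto\xi(u)$ is a homomorphism with kernel $\OK^\ell$. Let $W_\ell=W(\Lambda_\ell)$. By Lemma \ref{l:HN}, applied to multiplication by $\zeta$, it is an $\OK$--module. Clearly, $w(W_\ell)\le w(\{0\})=0$.

Suppose first that $w(W_L)=0$. Then Theorem \ref{t:RM} applies to $s\Lambda_L$. Given $\xi\ne0$, choose $v_{ij}\equiv\xi b^ia^j/p\pmod1$ with $|v_{ij}|\le1/2$, and put $u_j=\sum_iv_{ij}\zeta^{-i}$. Then $u\in\Lambda_L$ and $\xi(u)=\xi$, so these vectors are distinct and non--zero. By \eqref{f:Parseval} and Theorem \ref{t:RM} we get $\Theta(\lambda_0)\le1/2$. Since $\Theta$ decreases and $\Theta(j\lambda_0)\le\Theta(\lambda_0)^j$ for integers $j\ge1$, we obtain $(i)$.

Now suppose that $w(W_L)<0$. Let $A,B:K^{\ell+1}\to K^\ell$ delete the last and the first coordinate, respectively. They are contractions from $\Lambda_{\ell+1}$ to $\Lambda_\ell$, and
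\begin{equation}\label{f:xi}
\xi(Au)=\xi(u)\,,\qquad\xi(Bu)=a\xi(u)\,.
\end{equation}
By Lemma \ref{l:HN} both map $W_{\ell+1}$ into $W_\ell$. The kernel $\Gamma$ of $A$ on $W_{\ell+1}$ lies in $\OK^{\ell+1}$, so $w(\Gamma)\ge0$ by \eqref{f:det1}. Hence
\[
w(W_\ell)\le w(AW_{\ell+1})\le w(W_{\ell+1})-w(\Gamma)\le w(W_{\ell+1})\,.
\]
Further, $W_\ell\cap\OK^\ell$ has index at most $p$ in $W_\ell$, and \eqref{f:det1} gives $\det W_\ell\ge1/p$. Thus for $1\le\ell\le L$ we have
\begin{equation}\label{f:w}
-N+\rk W_\ell\cdot\log s\le w(W_\ell)<0\,.
\end{equation}
In particular, $\rk W_\ell\le k$. Also $W_\ell\not\subseteq\OK^\ell$ by \eqref{f:det1}, that is, $\xi$ does not vanish on $W_\ell$. So $d_\ell:=\dim_KKW_\ell$ lies between $1$ and $d:=\lfloor k/\varphi(q)\rfloor$.

Let $d\le\ell<L$. For $y\in\Q$ the kernel of $yA-B$ on $K^{\ell+1}$ is spanned by $(1,y,\dots,y^\ell)$. The proper subspace $KW_{\ell+1}$ contains this vector for finitely many $y$ only. For all other $y$ the map $yA-B:KW_{\ell+1}\to KW_\ell$ is injective, whence $d_{\ell+1}\le d_\ell$. It follows that $d_{\ell+1}=d_\ell$ for at least $L-2d\ge L/2$ of these $\ell$. The increments $w(W_{\ell+1})-w(W_\ell)$ are non--negative, and their sum is at most $N$ by \eqref{f:w}. So we can fix $\ell$ with
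\[
d_{\ell+1}=d_\ell\,,\qquad\log\frac{\det W_{\ell+1}}{\det W_\ell}\le\frac{2N}L\,.
\]
Let $F(y)$ be the determinant of $yA-B:W_{\ell+1}\to W_\ell$ in some $\Z$--bases. It is non--zero by the injectivity above, its degree is at most $k$, and $\log M(F)\le2N/L$ by Lemma \ref{l:pencil}. It is a rational multiple of the norm of the determinant of the same map over $K$. Finally, by \eqref{f:xi} the non--zero homomorphism $\xi:W_\ell\to\F_p$ vanishes on the image of $aA-B$. Therefore $F(a)\equiv0\pmod p$, and $(ii)$ holds.
\end{proof}

Lower bounds for heights exclude the second alternative.

\begin{corollary}\label{c:theta}
Let $R$ be the order of the group generated by $a$ and $b$, and let $s=2p^{1/\varphi(R)}$. Alternative $(i)$ holds in each of the following cases, where $C$ is a large constant:\\
$1)$ $b=1$ and $L=\lceil CN(\log N)^3\rceil$;\\
$2)$ $q\le N$ and $L=\lceil CN(\log N)^{13}/\varphi(q)\rceil$.
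\end{corollary}
\begin{proof}
By the Chinese remainder theorem some $ab^i$ has order $R$. Replacing $a$ by this element does not change $\Theta$, so let $\ord a=R$. We have $k<\min\{\varphi(R),2N\}$, and $L$ is admissible in Proposition \ref{p:dichotomy}. Suppose that $(ii)$ holds. Then $M(F)<p$, and by Lemma \ref{l:cyclotomic} the polynomial $F$ has a root $\theta\ne0$ which is not a root of unity.

In the first case Theorem \ref{t:heights} gives $\log M(F)\gg(\log N)^{-3}$. In the second case let $F$ be a multiple of the norm of $G\in K[y]$. Passing to a conjugate, we may assume that $G(\theta)=0$. Put $D=[K(\theta):K]\le k$. The norm of the minimal polynomial of $\theta$ over $K$ divides $F$. It has $D\varphi(q)$ roots, counted with multiplicity, and all of them are conjugate to $\theta$. Hence
\[
\log M(F)\ge\varphi(q)Dh(\theta)\gg\varphi(q)(\log N)^{-13}\,.
\]
In both cases this contradicts $\log M(F)\le2N/L$.
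\end{proof}

\begin{proof}[Proof of Theorem \ref{t:axb}]
Take $b=1$, and take $s,L$ from the first part of Corollary \ref{c:theta}. Let $\mu$ be the law of $\eps_1$ and $\mu'$ the law of $\eps_1-\eps_2$, so that $\sum_{x\ne0}\mu'(x)=\kappa$. Then
\[
|\widehat\mu(\xi)|^2=\sum_x\mu'(x)\cos(2\pi\xi x/p)\le\exp\Big(-\sum_{x\ne0}\mu'(x)\|\xi x/p\|^2\Big)\,.
\]
Let $\nu$ be the law of $X_n$, where $n=JL$ and $X_0$ is arbitrary. We have
\begin{equation}\label{f:blocks}
\Sigma(\nu)\le\sum_{\xi\ne0}\exp\Big(-\sum_{x\ne0}\,\sum_{0\le i<J}\mu'(x)\sum_{0\le j<L}\|\xi xa^{iL}a^j/p\|^2\Big)\le\Theta(\kappa J)\,.
\end{equation}
In the last step we applied the convexity of the exponential with the weights $\mu'(x)/(\kappa J)$, and then changed the variable $\xi$ to $\xi xa^{iL}$. For $J=\lceil3\lambda_0/\kappa\rceil$ we get $\Sigma(\nu)\le1/8$, so $\mathrm{TV}(\nu)\le1/4$ by \eqref{f:Pinsker}. It remains to note that $JL\ll\kappa^{-1}s^2L\log^2L$.
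\end{proof}

We turn to the multiplicative process. Let $\eta_1,\eta_2,\dots$ be independent. They are uniform on $\{-1,1\}$ in the case of \eqref{f:lazy} and on $\{-1,0,1\}$ in the case of \eqref{f:three}. Consider the affine chain
\begin{equation}\label{f:Z}
Z_{j+1}=\gamma^{\eta_{j+1}}(\alpha+\beta Z_j)
\end{equation}
on $\F_p$, and write $\dd_Z(n)$ for its distance from uniformity. Let $(Y_j)$ be the chain $(1/X_j)$, where in the case of \eqref{f:lazy} the lazy steps are omitted. From a point $y\ne-\alpha/\beta$ the chains $Y$ and $Z$ move in the same way. From $-\alpha/\beta$ the chain $Y$ goes to $\gamma^\eta\alpha$, while $Z$ goes to $0$ and then to $\gamma^\eta\alpha$. Consequently,
\begin{equation}\label{f:trace}
\text{$(Y_j)$ is obtained from $(Z_j)$ by deleting all zero terms.}
\end{equation}

\begin{lemma}\label{l:transfer}
If $10\le n\le p/100$ and $\dd_Z(n)\le1/100$, then $t_{mix}\le8n$ for the corresponding chain \eqref{f:lazy} or \eqref{f:three}.
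\end{lemma}
\begin{proof}
Start from any $Y_0=Z_0\ne0$, and let $V\le n$ be the number of zeros among $Z_0,\dots,Z_n$. The probability that $Z_j=0$ for some $n<j\le3n$ is at most $\dd_Z(n)+2n/p$. Outside this event $Y_{2n}=Z_{2n+V}$ by \eqref{f:trace}. Given $Z_0,\dots,Z_n$, the law of $Z_{2n+V}$ is within $\dd_Z(n)$ of the uniform measure on $\F_p$. Hence the law of $Y_{2n}$ is within $2\dd_Z(n)+(2n+1)/p\le1/20$ of the uniform measure on $\F_p^*$. This settles the case of \eqref{f:three}. In $8n$ steps chain \eqref{f:lazy} makes at least $2n$ non--lazy steps, except with probability at most $e^{-n}$.
\end{proof}

Two steps of \eqref{f:Z}, with exponents $\eta$ and then $\eta'$, act as
\[
x\mapsto\beta^2\gamma^{\eta+\eta'}x+\alpha\beta\gamma^{\eta+\eta'}+\alpha\gamma^{\eta'}\,.
\]
Split the first $2n$ steps into pairs, and number the pairs $t=0,\dots,n-1$ starting from the last one. Put $b=\beta^2$ and
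\[
a=\gamma^2,\ \ \tau_t=(\eta+\eta')/2\ \text{ for \eqref{f:lazy}}\,,\qquad a=\gamma,\ \ \tau_t=\eta+\eta'\ \text{ for \eqref{f:three}}\,.
\]
Let $\chi_t=1$ if the $t$th pair is $(1,-1)$ or $(-1,1)$, and $\chi_t=0$ otherwise. The vectors $(\chi_t,\tau_t)$ are independent and identically distributed, and $\Prob(\chi_t=1)\ge2/9$. We extend this sequence to all $t\ge0$ and put $S_t=\tau_0+\dots+\tau_{t-1}$. Condition on everything except the order inside the pairs with $\chi_t=1$. Then $Z_{2n}$ is a constant plus $\alpha(\gamma-\gamma^{-1})\sum_{t<n}\chi_t\omega_tb^ta^{S_t}$, and $\gamma\ne\gamma^{-1}$. For a finite set $E\subset\Z^2$ let $\nu_E$ be the law of
\[
\sum_{(t,x)\in E}\omega_{t,x}b^ta^x\,,
\]
and put $E_n=\{(t,S_t):0\le t<n,\ \chi_t=1\}$. We have shown that
\begin{equation}\label{f:reduction}
\dd_Z(2n)\le\E\,\mathrm{TV}(\nu_{E_n})\,.
\end{equation}

Write $H(E)=H(\nu_E)$ and $H(E'|E)=H(E'\cup E)-H(E)$. The function $H$ is invariant under translations of $\Z^2$. Moreover,
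\begin{equation}\label{f:submodular}
H(E'|E)\text{ is non--negative and does not increase when $E$ grows.}
\end{equation}
This is the Kaimanovich--Vershik inequality \cite{KV}: for independent $U,V,W$ one has $H(U+V+W)-H(V+W)\le H(U+V)-H(V)$. The walk $S_t$ is symmetric and aperiodic, with steps of size at most $2$. So $\mathsf p_j(x):=\Prob(S_j=x)$ satisfies the standard estimates (see \cite[Chapter 2]{LL})
\begin{equation}\label{f:LCLT}
\mathsf p_j(x)\ll\frac{e^{-cx^2/(j+1)}}{\sqrt{j+1}}\,,\qquad\mathsf p_j(x)\gg\frac1{\sqrt j}\quad\text{if $j$ is large and }|x|\le2\sqrt j\,.
\end{equation}

The next lemma says that the random path $E_n$ is almost as good as any staircase of small slope. It is an analogue for random walks of the ``correlation gap'' inequality for submodular functions of independent samples \cite{CCPV}.

\begin{lemma}\label{l:comparison}
Let $\epsilon=10^{-4}$, let $n$ be large and let $m\ge\sqrt n$ be an integer. Suppose that the set $\Pi=\{(t,\lfloor t/m\rfloor):0\le t<n\}$ satisfies $H(\Pi)\ge N-\epsilon$. Then $\E H(E_{n_*})\ge N-2\epsilon$ for some $n\le n_*\ll n\log n\log N$.
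\end{lemma}
\begin{proof}
We claim that for every fixed finite $E\subset\Z^2$
\begin{equation}\label{f:round}
G:=\E H(E_{2n}|E)\ge\frac c{\log n}\,\mathcal D\,,\qquad\text{where }\ \mathcal D=N-\epsilon-H(E)\,.
\end{equation}
Assume this. Condition on the first $2nj$ vectors $(\chi_t,\tau_t)$ and apply \eqref{f:round} to $E=E_{2nj}-(2nj,S_{2nj})$. By induction on $j$ we obtain
\[
N-\epsilon-\E H(E_{2nj})\le(1-c/\log n)^jN\,.
\]
The lemma follows on taking $j=\lceil C\log n\log N\rceil$.

In proving \eqref{f:round} we may assume that $\mathcal D>0$. Put $A_u=E\cup E_u$ and $\delta_u=H(A_{u+1})-H(A_u)$, so that $G=\sum_{u<2n}\E\delta_u$. Let $\phi(t)=\lfloor(t-n)/m\rfloor$ for $t\in\Z$. Below the variable $t$ runs over $[n,2n)$. For $z\in\Z$ the points $x_{t,z}=(t,z+\phi(t))$ form a translate $\Pi_z$ of $\Pi$. Define
\[
g_u(t,z)=H\big(\{x_{t,z}\}\,\big|\,A_u\cup\{x_{t',z}:n\le t'<t\}\big)\,,\qquad e_u=g_u-g_{u+1}\,.
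\]
By \eqref{f:submodular} the functions $g_u$ and $e_u$ are non--negative. Telescoping gives $\sum_tg_u(t,z)=H(\Pi_z|A_u)$. Hence for every $z$
\begin{equation}\label{f:rows}
\sum_tg_0(t,z)\ge\mathcal D\,,\qquad\sum_te_u(t,z)=\delta_u+H(\Pi_z\cup A_u)-H(\Pi_z\cup A_{u+1})\le\delta_u\,.
\end{equation}
Put $z_t=S_t-\phi(t)$. We have $\delta_t=\chi_tH(\{(t,S_t)\}|A_t)\ge\chi_tg_t(t,z_t)$, and $\chi_t$ is independent of $(A_t,S_t)$. Therefore
\begin{equation}\label{f:two}
\frac92G\ge\sum_t\E g_t(t,z_t)=\sum_t\E g_0(t,z_t)-\sum_{0\le u<2n}\,\sum_{t>u}\E e_u(t,z_t)\,.
\end{equation}
The function $g_0$ is deterministic and $0\le\phi(t)\le\sqrt n$. By \eqref{f:LCLT} and \eqref{f:rows} the first sum on the right is at least
\[
\sum_{|z|\le\sqrt n}\,\sum_t\mathsf p_t(z+\phi(t))\,g_0(t,z)\gg\mathcal D\,.
\]
Now fix $u$. The increment $S_t-S_{u+1}$ is independent of $(e_u,S_{u+1})$. So by \eqref{f:rows}
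\begin{align*}
\sum_{t>u}\E e_u(t,z_t)&=\E\sum_z\sum_{t>u}\mathsf p_{t-u-1}(z+\phi(t)-S_{u+1})\,e_u(t,z)\\
&\le\E\Big[\delta_u\sum_z\max_{t>u}\mathsf p_{t-u-1}(z+\phi(t)-S_{u+1})\Big]\,.
\end{align*}
Write $j=t-u-1<2n$ and $y=z+\phi(u+1)-S_{u+1}$. Since $m\ge\sqrt n$, we have $|\phi(t)-\phi(u+1)|\le1+j/m\le2\sqrt{j+1}$. By \eqref{f:LCLT} the probability under the maximum is
\[
\ll(j+1)^{-1/2}e^{-cy^2/(j+1)}\ll(1+|y|)^{-1}\,,
\]
and it vanishes for $|y|>8n$. Thus the sum over $z$ is $O(\log n)$, and \eqref{f:two} becomes $\frac92G\ge c\mathcal D-CG\log n$. This proves \eqref{f:round}.
\end{proof}

For the lower bounds we count the possible positions of the chain. Let $\mathcal N(n)$ be the number of residues that are sums of at most $n$ terms $\beta^i\gamma^e$ with $i\ge0$ and $|e|\le7\sqrt n$.

\begin{lemma}\label{l:lower}
If $1\le n\le p^{1/10}$ and $\mathcal N(n)\le p^{3/4}$, then $t_{mix}>n$ for both chains \eqref{f:lazy}, \eqref{f:three}.
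\end{lemma}
\begin{proof}
If $Z_0$ is uniform, then some of $Z_0,\dots,Z_n$ is zero with probability at most $(n+1)/p$. So the same bound holds for some fixed $Z_0=y$, and necessarily $y\ne0$. We have
\[
Z_j=\beta^j\gamma^{\eta_1+\dots+\eta_j}y+\alpha\sum_{i=1}^j\beta^{j-i}\gamma^{\eta_i+\dots+\eta_j}\,.
\]
By Kolmogorov's inequality, with probability at least $9/10$ all exponents of $\gamma$ occurring here for $j\le n$ have modulus at most $2\sqrt{10n}\le7\sqrt n$. In this case $Z_0,\dots,Z_n$ lie in a fixed set of size $O(n^{3/2}\mathcal N(n))=O(p^{9/10})$. By \eqref{f:trace}, if $X_0=1/y$, then $1/X_n$ lies in this set with probability at least $4/5$. Hence $\dd(n)>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $r=\ord\beta$. The variable $X_n$ takes at most $3^n$ values, so $t_{mix}\gg N$. Further, $\mathcal N(n)\le(n+1)^{15r\sqrt n}$. This is at most $p^{3/4}$ if $1\le n\le c(N/(r\log N))^2$. By Lemma \ref{l:lower} we obtain
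\[
t_{mix}\gg N+\left(\frac N{r\log N}\right)^2\ge\frac T{(\log N)^2}\,.
\]

For the upper bound let $a,b$ be as in \eqref{f:reduction} and $q=\ord b\ge r/2$. The group generated by $a$ and $b$ contains $\beta^2$ and $\gamma^2$, so its order $R$ is at least $N/2$. We shall find $m,n$ with
\begin{equation}\label{f:goal}
m\ge\sqrt n\,,\qquad N\le n\le T(\log N)^{O(1)}\,,\qquad\Sigma(\nu_\Pi)\le2^{-14}<\epsilon\,.
\end{equation}

Suppose that $q\ge N$. Take $m=n$. Then $\nu_\Pi$ is the law of $\sum_{t<n}\omega_tb^t$, that is, the law of chain \eqref{f:CDG} with multiplier $b$ and $\kappa=1/2$. By \eqref{f:blocks} with $J=\lceil28\lambda_0\rceil$ and by \eqref{f:phi}, we get \eqref{f:goal} with $n\le N(\log N)^{O(1)}$.

Suppose that $q<N$. Take $s,L$ from the second part of Corollary \ref{c:theta}. Then $\lambda_0\le(\log N)^{O(1)}$ by \eqref{f:phi}, and $N/q\le L\le(N/q)(\log N)^{O(1)}$. Let $m$ be the least multiple of $q$ with $m\ge\max\{L,14\lambda_0q\}$, and let $n=mL$. Then $m\ge\sqrt n$ and
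\[
N\le n\le L^2+15\lambda_0qL\le T(\log N)^{O(1)}\,.
\]
As $t$ runs over $[0,n)$, the pair $(t\bmod q,\lfloor t/m\rfloor)$ takes each value in $[0,q)\times[0,L)$ exactly $m/q$ times. By \eqref{f:cos} we have $\Sigma(\nu_\Pi)\le\Theta(m/q)\le2^{-14}$, and \eqref{f:goal} holds again.

By \eqref{f:goal} and \eqref{f:Pinsker}, $H(\Pi)\ge N-\epsilon$. Lemma \ref{l:comparison} gives $n_*\le T(\log N)^{O(1)}$ with $\E H(E_{n_*})\ge N-2\epsilon$. By \eqref{f:reduction}, \eqref{f:Pinsker} and the Cauchy--Schwarz inequality, $\dd_Z(2n_*)\le\sqrt\epsilon=1/100$. Lemma \ref{l:transfer} finishes the proof.
\end{proof}

\section{Arithmetical applications}

In this section we prove Theorem \ref{t:sharp} and Corollary \ref{c:sharp}. Two more known results are needed. The first follows from the invariance principle for local times \cite{Bo}, because Brownian local time at time one is almost surely continuous in the space variable and positive at the origin.

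\begin{theorem}\label{t:local}
There is $c_0>0$ such that for all large $n$ the following holds with probability at least $199/200$. Every integer $x\in[0,c_0\sqrt n]$ occurs at least $c_0\sqrt n$ times among $S_0,\dots,S_{n-1}$.
\end{theorem}

The second is a weak form of a theorem of Dubickas and Konyagin \cite{DK}.

\begin{theorem}\label{t:DK}
For all large $D$ and all $U\ge2$, at most $U^{2D}$ non--zero integer polynomials have degree at most $D$ and Mahler measure at most $U$.
\end{theorem}

We also use a standard consequence of the box principle, compare \cite{BV_Lehmer}.

\begin{lemma}\label{l:count}
Let $0\ne Q\in\Z[x]$, $M(Q)<p$ and $Q(\gamma)\equiv0\pmod p$, and let $n,L$ be positive integers. Consider all $P\in\Z[x]$ of degree at most $L$ such that the moduli of the coefficients sum to at most $n$. Then $P(\gamma)$ takes at most $(5n)^{2\deg Q}M(Q)^{2L}$ values in $\F_p$.
\end{lemma}
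\begin{proof}
Passing to a factor, we may assume that $Q$ is irreducible in $\Z[x]$. It is non--constant because $M(Q)<p$. Write $Q=c\prod_{i=1}^d(x-\theta_i)$, $M=M(Q)$ and $\rho_i=\max(1,|\theta_i|)$. The number $P(\theta_i)$ lies in the disc of radius $n\rho_i^L$ about zero. Cover this disc by at most $(5nM^{L/d})^2$ cells of diameter less than $\rho_i^LM^{-L/d}$. Suppose that $P(\theta_i)$ and $P'(\theta_i)$ lie in the same cell for every $i$. Then the integer $c^L\prod_i(P-P')(\theta_i)$ has modulus less than one, so it is zero. Hence $Q$ divides $P-P'$ in $\Z[x]$, and $P(\gamma)\equiv P'(\gamma)\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By \eqref{f:phi} we have $\varphi(\ord\gamma)>8N/\log N$. So Lemma \ref{l:cyclotomic} and Theorem \ref{t:heights} give
\begin{equation}\label{f:m}
\log N\ge\mm_{1/50}(\gamma)\ge\mm_8(\gamma)\gg\left(\frac{\log\log N}{\log N}\right)^3.
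\end{equation}

For the lower bound put $\mm=\mm_{1/50}(\gamma)$. If $\mm=\log N$, then the bound is contained in Theorem \ref{t:main}. Otherwise $\mm=\log M(Q)$, where $Q(\gamma)\equiv0\pmod p$ and $\deg Q\le N/(50\log N)$. Let $n=\lfloor c(N/\mm)^2\rfloor$, so that $1\le n\le N^3$, and let $\ell=\lfloor7\sqrt n\rfloor$. Since $\beta=\pm1$, each residue counted by $\mathcal N(n)$ is $\gamma^{-\ell}P(\gamma)$ with $P$ as in Lemma \ref{l:count} and $L=2\ell$. For small $c$ we get
\[
\mathcal N(n)\le(5N^3)^{2\deg Q}e^{28\mm\sqrt n}\le p^{1/5}p^{1/2}\,,
\]
and Lemma \ref{l:lower} applies.

For the upper bound put $\mm=\mm_8(\gamma)$. Now $b=\beta^2=1$, and $a$ is $\gamma$ or $\gamma^2$. Apply Proposition \ref{p:dichotomy} with
\[
s=N^{1/4}\,,\qquad k=4N/\log N\,,\qquad L=\lceil16N/\mm\rceil\ge4k\,.
\]
In case $(ii)$ one of $F(x)$, $F(x^2)$ would vanish at $\gamma$ modulo $p$. Both have degree at most $8N/\log N$ and logarithmic Mahler measure at most $\mm/8$, which contradicts the definition of $\mm$. So $(i)$ holds. Since $\lambda_0\ll N^{1/2}\log^2L$ and $L\ge16N/\log N$, we have $\Theta(L)=o(1)$.

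Let $n=\lceil(10L/c_0)^2\rceil$. By Theorem \ref{t:local}, with probability at least $199/200$ the walk $S_t$ visits each $x\in[0,L)$ at least $10L$ times before time $n$. By the strong Markov property, the values of $\chi_t$ at the successive visits to a given $x$ are independent, with mean at least $2/9$. Thus, except with probability $Le^{-cL}$, for every such $x$ at least $L$ of the first $10L$ values equal one. When both events occur, \eqref{f:cos} gives $\Sigma(\nu_{E_n})\le\Theta(L)=o(1)$. By \eqref{f:reduction} and \eqref{f:Pinsker}, $\dd_Z(2n)\le1/200+o(1)$. Lemma \ref{l:transfer} now yields $t_{mix}\ll L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
Part $1)$ follows from Theorem \ref{t:sharp} and \eqref{f:m}.

Put $D=8N/\log N$. By Theorem \ref{t:DK} there are at most $p^{2/5}$ non--zero polynomials of degree at most $D$ and measure at most $N^{1/40}$. Each has at most $D$ roots modulo $p$. Also, at most $N^2$ residues have order less than $N$. For all other $\gamma$ we have $\mm_8(\gamma)\ge(\log N)/40$, which gives $2)$.

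The order of $2$ is at least $\log p$. Suppose that $\deg Q\le D$, $M(Q)<2$ and $Q(2)\equiv0\pmod p$. Then $|Q(2)|\le3^DM(Q)<p$, so $x-2$ divides $Q$. This is impossible for $Q\ne0$. Hence $\mm_8(2)=\mm_{1/50}(2)=\log2$, and $3)$ follows.

Lehmer's conjecture and \eqref{f:m} imply $\mm_8(\gamma)\gg1$, and so $t_{mix}\ll N^2$ for all $\gamma$ of order at least $N$. Conversely, suppose that $t_{mix}\ll N^2$ for all $\gamma$ of order at least $p^{1/3}$. Let $Q\in\Z[x]$ be non--constant and irreducible, with $M(Q)>1$. By the prime ideal theorem, $Q$ has a root modulo $p$ for $\gg_QU/\log U$ primes $p\le U$. If such a root is zero or has order at most $U^{1/3}$, then $p$ divides the non--zero integer
\[
Q(0)\prod_{1\le j\le U^{1/3}}\mathrm{Res}(Q,x^j-1)\,,
\]
which has $O_Q(U^{2/3})$ prime factors. Hence for infinitely many $p$ the polynomial $Q$ has a root $\gamma$ of order at least $p^{1/3}$. For large $p$ we have $\mm_{1/50}(\gamma)\le\log M(Q)$, so Theorem \ref{t:sharp} gives $(N/\log M(Q))^2\ll N^2$. Thus $\log M(Q)\gg1$ with an absolute constant, and this is Lehmer's conjecture.
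\end{proof}

\begin{remark}\label{r:small}
Let $\beta,\gamma$ be arbitrary, and let $g$ be a generator of the group they generate. Put $R=\ord g$. Lemma \ref{l:count}, applied to $g$ and $Q=\Phi_R$, gives $\mathcal N(n)\le(5n)^{2\varphi(R)}$. By Lemma \ref{l:lower},
\[
t_{mix}\gg p^{1/(10\varphi(R))}\,.
\]
So a bound $t_{mix}\le(\log p)^{O(1)}$ forces $R\ge\varphi(R)\gg\log p/\log\log p$, while Theorem \ref{t:main} assumes $R\ge\log p$.
\end{remark}

\end{document}
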